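\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title[Algebraic independence for the Lotka-Volterra system]{An elementary proof of algebraic independence for the classical Lotka-Volterra system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan and Nagloo proved that distinct non-constant, non-degenerate solutions of the Lotka-Volterra system
\[x'=axy+bx,\qquad y'=cxy+dy\qquad(a,b,c,d\in\mathbb{C}^*)\]
are algebraically independent over $\mathbb{C}$ when $d/b\notin\mathbb{Q}$. We give a short, self-contained proof that uses only derivations, traces and unique factorization. It applies whenever $b\neq d$, the range later reached by Duan, Eagles and Jimenez. It also works over any differential base field, and so yields strong minimality and geometric triviality without model theory.
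\end{abstract}

\maketitle

\section{Introduction}
In this paper we return to the question of algebraic relations between solutions of the classical Lotka-Volterra system
\begin{equation}\notag
LV_{a,b,c,d}:\quad\begin{dcases}
x'=axy+bx\\
y'=cxy+dy\\
x\neq0,\ y\neq0,
\end{dcases}
\end{equation}
where $a,b,c,d\in\mathbb{C}^*$. The equations go back to the predator-prey models of Lotka \cite{Lotka} and Volterra \cite{Volterra}. The two inequations discard the degenerate solutions, which lie on the coordinate axes.

Eagles and Jimenez \cite{EJ} showed that the generic solution is not Liouvillian if $b\neq d$. Duan and Nagloo \cite{DN} then proved that, for $d/b\notin\mathbb{Q}$, the system is strongly minimal and its distinct non-constant solutions are algebraically independent over $\mathbb{C}$. Duan, Eagles and Jimenez \cite{DEJ} weakened the hypothesis to $b\neq d$ and treated several systems at once. Our purpose is to give simple proofs of these two results, in the following form.

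\begin{thmx}\label{ThmA}
If $b\neq d$, then $LV_{a,b,c,d}$ is strongly minimal. That is, for every differential field $K$ extending $\mathbb{C}$ and every solution $(x,y)$ in a differential field extension of $K$,
\[\trdeg_KK(x,y)=0\text{ or }2.\]
\end{thmx}

\begin{thmx}\label{ThmB}
Assume that $b\neq d$, and let $K$ be a differential field extending $\mathbb{C}$. Let $(x_1,y_1),\ldots,(x_n,y_n)$ be distinct solutions of $LV_{a,b,c,d}$ in a differential field extension of $K$, none of them algebraic over $K$. Then
\[\trdeg_KK(x_1,y_1,\ldots,x_n,y_n)=2n.\]
In particular, distinct non-constant solutions are algebraically independent over $\mathbb{C}$.
\end{thmx}

The last assertion, which is the case $K=\mathbb{C}$, contains the main theorem of \cite{DN}. Letting $K$ vary gives geometric triviality, the property that every dependence among solutions is already visible on a pair of them. The second quadratic family studied in \cite[Theorem B]{DN} plays no part in that main theorem, and we do not consider it.

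The two earlier proofs rest on deep general results. For strong minimality, \cite{DN} combines Puiseux expansions with the bound of Freitag, Jaoui and Moosa \cite{FJM} on the degree of nonminimality, while \cite{DEJ} applies a minimality criterion of Jaoui \cite{Jaoui2}. Both papers then pass from $n$ solutions to two by means of the Hrushovski-Sokolovi\'c trichotomy (see \cite[Proposition 5.8]{CFN}). They finish with a theorem of Brestovski \cite{Brestovski}, or a generalization of it.

We use none of these results. Theorem \ref{ThmA} comes from comparing two coefficients of an invariant polynomial. For Theorem \ref{ThmB}, normalize $a=c=1$ and suppose that a solution $(x,y)$ is algebraic over some independent solutions $(x_i,y_i)$. The partial derivatives of the first integral
\[x-y+d\log x-b\log y\]
with respect to $\log x_i$ and $\log y_i$ satisfy a $2\times2$ linear differential system. Evaluation at the equilibrium $(-d,-b)$ shows that this system has only the obvious algebraic solutions. It follows that $x$ and $y$ are linear in the $x_i$ and $y_i$, and substitution ends the proof.

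Several of these ideas have a history. Leading terms of invariant polynomials are a standard tool for the Painlev\'e equations \cite{UW}, and Nishioka \cite{Nishioka1,Nishioka2} studied the linearization of the first Painlev\'e equation, and the independence of its solutions, by differential algebra alone. Combining a logarithmic first integral with the method of Ax and Rosenlicht \cite{Ax,Rosenlicht} is Brestovski's approach. Recovering $x$ and $y$ from $x-y$ and its derivative is taken from \cite{DN}. The use of an equilibrium that lies on no invariant curve is due to Jaoui \cite{Jaoui1,Jaoui2}, and was applied to this system in \cite{DEJ}. What we add is the direct proof of Lemma \ref{LemInvariant}, and the use of Lemma \ref{LemLinear} to handle any number of solutions at once.

Section \ref{Section2} fixes the notation and records two classical facts about derivations. In Section \ref{Section3} we first deduce Theorem \ref{ThmB} from Theorem \ref{ThmA} and Lemma \ref{LemLinear}, and then prove these two statements. We close with remarks on the case $b=d$ and on several systems.

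\section{Preliminaries}\label{Section2}
All fields contain $\mathbb{C}$, and all derivations vanish on $\mathbb{C}$. A differential field may have constants outside $\mathbb{C}$. Its derivation is written $Du$ or $u'$. A \emph{$K$-derivation} of a field $L\supseteq K$ is a derivation $L\to L$ that vanishes on $K$.

Recall that a derivation $\partial$ of a field $F$ extends uniquely to any algebraic extension. By uniqueness, the extension to $F^{alg}$ commutes with every $F$-automorphism. Summing over conjugates gives the following.

\begin{fact}\label{FactTrace}
Let $L/F$ be a finite extension, with trace $\Tr$ and norm $\Nm$, and let $\partial$ be a derivation of $F$, extended to $L$. For $u\in L^*$,
\[\Tr(\partial u)=\partial\Tr(u)\qquad\text{and}\qquad\Tr\left(\frac{\partial u}{u}\right)=\frac{\partial\Nm(u)}{\Nm(u)}.\]
\end{fact}

The next fact is the easy part of a lemma of Ax and Rosenlicht \cite{Ax,Rosenlicht}. We include its proof.

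\begin{fact}\label{FactLog}
Let $L/K$ be a finitely generated field extension, and let $w\in L$, $u_1,\ldots,u_r\in L^*$ and $c_1,\ldots,c_r\in K$. If
\[\partial w=\sum_jc_j\frac{\partial u_j}{u_j}\]
for every $K$-derivation $\partial$ of $L$, then $w$ is algebraic over $K$.
\end{fact}
\begin{proof}
If not, complete $w$ to a transcendence basis. Then $L$ is finite over $E(w)$, where $E\supseteq K$ and $w$ is transcendental over $E$. Take for $\partial$ the $E$-derivation with $\partial w=1$. The trace to $E(w)$ gives
\[[L:E(w)]=\sum_jc_j\frac{\partial\Nm(u_j)}{\Nm(u_j)}.\]
This is impossible, because the logarithmic derivative of a non-zero rational function of $w$ vanishes at $w=\infty$.
\end{proof}

\subsection{Invariant polynomials}
The substitution $(x,y)\mapsto(cx,ay)$ reduces both theorems to the case $a=c=1$. From now on, a \emph{solution} is a pair $(x,y)$ with
\begin{equation}\label{LV}
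x'=x(y+b),\qquad y'=y(x+d),\qquad xy\neq0.
\end{equation}
It is \emph{generic} over a differential field $K$ if $\trdeg_KK(x,y)=2$. We extend the derivation of $K$ to $K[X,Y]$ by
\[DP=P^D+X(Y+b)\frac{\partial P}{\partial X}+Y(X+d)\frac{\partial P}{\partial Y},\]
where $P^D$ is the result of applying $D$ to the coefficients of $P$. Then $P(x,y)'=(DP)(x,y)$ for every solution $(x,y)$. So $K(x,y)$ is a differential field, and for a generic solution we may identify $K[x,y]$ with the differential ring $K[X,Y]$.

\begin{defn}
A non-zero polynomial $P\in K[X,Y]$ is \emph{invariant} if $P$ divides $DP$.
\end{defn}

For example, every monomial $\kappa X^rY^s$ with $\kappa\in K^*$ is invariant.

\section{Proofs of the theorems}\label{Section3}
We assume that $b\neq d$, except in Subsection \ref{SubEqual}. Besides Theorem \ref{ThmA}, the proof of Theorem \ref{ThmB} needs one lemma. Both are proved in Subsection \ref{SubMain}.

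\begin{lem}\label{LemLinear}
Let $(x,y)$ be a generic solution over a differential field $K$, and let $L$ be a finite extension of $K(x,y)$. If $A,B\in L$ satisfy
\begin{equation}\label{Linear}
A'=xB,\qquad B'=yA,
\end{equation}
then $A=\lambda(x+d)$ and $B=\lambda(y+b)$ for some constant $\lambda\in L$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThmB}]
We may assume that $K$ is algebraically closed. Let $(x_1,y_1),\ldots,(x_n,y_n)$, with $n\geq0$, be solutions whose $2n$ coordinates are algebraically independent over $K$, and put $F=K(x_1,y_1,\ldots,x_n,y_n)$. Let $(x,y)\notin K^2$ be a solution that is not generic over $F$. By induction on $n$, it suffices to show that $(x,y)=(x_i,y_i)$ for some $i$.

By Theorem \ref{ThmA}, $L=F(x,y)$ is finite over $F$. Moreover, every constant $\lambda\in L$ lies in $K$. Indeed, $K(\lambda)$ is a differential field, and adjoining the solutions to it one at a time shows, by Theorem \ref{ThmA}, that $\trdeg_{K(\lambda)}L$ is even. Since $\trdeg_KL=2n$ is also even, $\lambda$ is algebraic over $K$.

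\medskip\noindent\textbf{Step 1: differentiating the first integral.}
For a derivation $\partial$ of $L$, put
\[\omega(\partial)=\partial(x-y)+d\,\frac{\partial x}{x}-b\,\frac{\partial y}{y},\]
and define $\omega_i(\partial)$ in the same way from $(x_i,y_i)$. These expressions are $L$-linear in $\partial$. By \eqref{LV} we have $(x-y)'=bx-dy$, and hence $\omega(D)=0$. For $u\in L^*$, the quotient rule gives
\[D\left(\frac{\partial u}{u}\right)-\partial\left(\frac{Du}{u}\right)=\frac{[D,\partial]u}{u},\qquad\text{where }[D,\partial]=D\partial-\partial D.\]
Therefore $D(\omega(\partial))-\partial(\omega(D))=\omega([D,\partial])$, that is,
\begin{equation}\label{Cartan}
\omega(\partial)'=\omega([D,\partial]).
\end{equation}

The $K$-derivations $\xi_i=x_i\,\partial/\partial x_i$ and $\eta_i=y_i\,\partial/\partial y_i$ of $F$ extend to $L$, where they form an $L$-basis of the $K$-derivations. We have
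\[[D,\xi_i]=-x_i\eta_i,\qquad[D,\eta_i]=-y_i\xi_i,\]
since in each case the two sides are $K$-derivations that agree on all $x_j$ and $y_j$. So by \eqref{Cartan}, the elements $A=\omega(\xi_i)$ and $B=-\omega(\eta_i)$ satisfy $A'=x_iB$ and $B'=y_iA$. Apply Lemma \ref{LemLinear} to the solution $(x_i,y_i)$, over the field $K(x_j,y_j:j\neq i)$. We obtain a constant $\lambda_i$, necessarily in $K$, such that
\[\omega(\xi_i)=\lambda_i(x_i+d)=\lambda_i\omega_i(\xi_i),\qquad\omega(\eta_i)=-\lambda_i(y_i+b)=\lambda_i\omega_i(\eta_i).\]
As $\omega_j(\xi_i)=\omega_j(\eta_i)=0$ for $j\neq i$, we conclude that
\begin{equation}\label{Forms}
\omega(\partial)=\sum_i\lambda_i\omega_i(\partial)\qquad\text{for every $K$-derivation $\partial$ of $L$}.
\end{equation}

\medskip\noindent\textbf{Step 2: $x$ and $y$ are linear.}
Put $\alpha=x-\sum_i\lambda_ix_i$ and $\beta=y-\sum_i\lambda_iy_i$. Equation \eqref{Forms} says that
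\[\partial(\alpha-\beta)=b\,\frac{\partial y}{y}-d\,\frac{\partial x}{x}+\sum_i\lambda_i\left(d\,\frac{\partial x_i}{x_i}-b\,\frac{\partial y_i}{y_i}\right).\]
By Fact \ref{FactLog}, $\alpha-\beta\in K$. Its derivative $(\alpha-\beta)'=b\alpha-d\beta$ then lies in $K$ as well. Since $b\neq d$, we get $\alpha,\beta\in K$.

\medskip\noindent\textbf{Step 3: substitution.}
The equation $x'=x(y+b)$ is now an identity between polynomials over $K$ in the independent elements $x_i,y_i$:
\[\alpha'+\sum_i\lambda_ix_i(y_i+b)=\Big(\alpha+\sum_i\lambda_ix_i\Big)\Big(\beta+b+\sum_j\lambda_jy_j\Big).\]
Since $(x,y)\notin K^2$, some $\lambda_i$ is non-zero. For this $i$, the coefficients of the $x_iy_j$ give $\lambda_i=1$ and $\lambda_j=0$ for $j\neq i$. The coefficients of $y_i$ and $x_i$ give $\alpha=0$ and $\beta=0$. Thus $(x,y)=(x_i,y_i)$.
\end{proof}

\subsection{Strong minimality and the linear system}\label{SubMain}
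Theorem \ref{ThmA} and Lemma \ref{LemLinear} are both consequences of the following computation.

\begin{lem}\label{LemInvariant}
Over any differential field $K$, every invariant polynomial is a monomial $\kappa X^rY^s$.
\end{lem}
\begin{proof}
Let $DP=QP$ with $P\neq0$. Removing a factor $X$ or $Y$ from $P$ preserves invariance. So we may assume that $P(X,0)\neq0$ and $P(0,Y)\neq0$, and we must show that $m=\deg P$ is zero.

Since $D$ raises degrees by at most one, $\deg Q\leq1$. On the axis $Y=0$ we have
\[Q(X,0)P(X,0)=P^D(X,0)+bX\frac{\partial P}{\partial X}(X,0).\]
The right side has degree at most $\deg P(X,0)$, so $Q(X,0)\in K$. In the same way $Q(0,Y)\in K$. Hence $Q\in K$.

It follows that $DP$ has no terms of degree $m+1$. If $H$ is the homogeneous part of $P$ of degree $m$, this means that
\[XY\left(\frac{\partial H}{\partial X}+\frac{\partial H}{\partial Y}\right)=0.\]
So $H=\kappa(X-Y)^m$ with $\kappa\in K^*$. The coefficients of $X^m$ and of $Y^m$ in $DP=QP$ now give
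\[\kappa'+mb\kappa=Q\kappa\qquad\text{and}\qquad\kappa'+md\kappa=Q\kappa.\]
Thus $m(b-d)=0$, and $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Suppose that $\trdeg_KK(x,y)=1$. The polynomials in $K[X,Y]$ that vanish at $(x,y)$ then form a non-zero principal ideal $(P)$. Since $(DP)(x,y)=P(x,y)'=0$, the polynomial $P$ is invariant, and so it is a monomial. This contradicts $xy\neq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemLinear}]
By \eqref{LV} and \eqref{Linear}, the element
\[W=(y+b)A-(x+d)B\]
satisfies $W'=0$. If $W=0$, write $A=\lambda(x+d)$ and $B=\lambda(y+b)$ with $\lambda\in L$. Then $A'=\lambda'(x+d)+xB$, so $\lambda'=0$ and we are done.

Suppose that $W\neq0$. Divide $A$ and $B$ by the constant $W\cdot[L:K(x,y)]$ and take traces to $K(x,y)$. By Fact \ref{FactTrace}, we obtain a solution of \eqref{Linear}, again denoted by $(A,B)$, with
\[A,B\in K(x,y),\qquad(y+b)A-(x+d)B=1.\]
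Let $P\in K[x,y]$ be the least common denominator of $A$ and $B$. Both
\[P'A=(PA)'-x(PB)\qquad\text{and}\qquad P'B=(PB)'-y(PA)\]
are polynomials, so $P$ divides $P'$. By Lemma \ref{LemInvariant}, $P$ is a monomial. But the polynomial identity
\[P=(y+b)(PA)-(x+d)(PB)\]
shows that $P$ vanishes at the point $(-d,-b)$. Since $bd\neq0$, this is a contradiction.
\end{proof}

This completes the proofs of both theorems.

\subsection{The case $b=d$}\label{SubEqual}
As is known from \cite{EJ,DN}, the hypothesis $b\neq d$ cannot be dropped. If $b=d$ and $x$ is a non-constant solution of $x'=x(x+b)$, then $(x,x)$ is a solution of \eqref{LV} of transcendence degree $1$ over $\mathbb{C}$.

\subsection{Several systems}
The same argument recovers the main theorem of \cite{DEJ}. In the proof of Theorem \ref{ThmB}, allow each $(x_i,y_i)$ to solve \eqref{LV} with its own non-zero parameters $b_i\neq d_i$, and use these to define $\omega_i$. Step 1 goes through as before. Step 2 shows that $x-y$ and its derivative $bx-dy$, and hence $x$ and $y$, are polynomials of degree at most $1$ in the $x_i,y_i$ over $K$.

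By \eqref{LV}, each of $x$ and $y$ divides its own derivative. Lemma \ref{LemInvariant}, applied to each pair $(x_i,y_i)$ in turn, shows that $x$ and $y$ are monomials. If one of them were in $K$, then by \eqref{LV} so would be the other. Hence each is a multiple of a single variable by an element of $K^*$.

If $x=\kappa x_i$, then $y+b=x'/x=\kappa'/\kappa+y_i+b_i$ forces $y=y_i$. Next, $x+d=y'/y=x_i+d_i$ forces $x=x_i$ and $d=d_i$, and so $b=b_i$. The case $x=\kappa y_i$ is symmetric. Thus the only possibilities are
\[(x,y,b,d)=(x_i,y_i,b_i,d_i)\qquad\text{and}\qquad(x,y,b,d)=(y_i,x_i,d_i,b_i).\]

\end{document}
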